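\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\begin{titlepage}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\vspace{1cm}

\begin{center}
{\Large\bf Bound States of Critical Vortices\\[2mm]
in Three-Dimensional SQED}
\end{center}

\vspace{1.5cm}

\begin{center}
{\bf Abstract}
\end{center}

The elementary vortex of ${\cal N}=2$ SQED in $2+1$ dimensions is known to
saturate the quantum BPS bound. We determine, at leading order in weak coupling,
all one-particle states that saturate it, for every winding number $n$. The
theory has one light chiral multiplet and $2\ell+1$ heavy regulators, which
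induce a Chern--Simons term of level $\ell+\frac12$. For $n\geq2$ the bound is
attained by a normalizable state if and only if $\ell(n-1)\geq2$. We obtain the
wave functions, spins and multiplicities of all such states. At level $1/2$
there are none. At level $3/2$ three vortices bind although two do not. For
$\ell\geq1$ the number of states grows exponentially with $n$. It differs from
the Donaldson--Thomas invariant read off from the vortex partition function,
which also counts zero-energy resonances. We derive an exact formula that
removes them.

\end{titlepage}

\section{Introduction}
\label{intro}

The mass and the central charge of the ${\cal N}=2$ Abelian vortex in $2+1$
dimensions are shifted at one loop by the same amount \cite{Vas,RvNW}. \"Olmez
and Shifman \cite{OS} traced this shift to a regulator multiplet of real mass
$\tilde m$, which leaves a Chern--Simons (CS) term of level $1/2$ in the
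low-energy theory. At winding number $n$ they found
\beq
Z=2\pi n\,\tilde\xi\,,\qquad \tilde\xi=\xi-\frac{\tilde m}{4\pi}\,,
\label{Z}
\eeq
where $\xi$ is the bare Fayet--Iliopoulos parameter, and they showed that the
one-loop vortex mass equals $Z$. The quantum numbers of the elementary vortex
are now known for any CS level and general matter content \cite{LM,IS,Int}.

For $n=1$ this settles the question of BPS saturation. For $n\geq2$ the
one-loop calculation shows that there is no potential on the moduli space, but
the relative positions of the vortices have still to be quantized. A particle
of mass $Z$ exists only if the relative motion has a normalizable state of zero
energy. Such a state lies at the threshold of a continuum, and multiplet
shortening does not say whether it exists. The analogous problem for monopoles
was posed by Sen \cite{Sen}.

Two lines of work bear on this question. Kim and Lee \cite{KL} and Collie and
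Tong \cite{CT} showed that the CS term acts as a magnetic field on the moduli
space, and studied the two-vortex problem. Their expressions for the field
differ \cite{AS}. Independently, the vortex partition function \cite{DGH} has
been identified with the generating series of a symmetric quiver \cite{EKL}.
Its factorization defines the Donaldson--Thomas (DT) invariants
\cite{Efi,Rei}, which are commonly interpreted as numbers of BPS vortices
\cite{EKL,BS}. That calculation does not test normalizability on the plane. To
our knowledge the normalizable spectrum at general $n$ has not been found.

We find it here, for all $n$ and all allowed levels
$k=\ell+\frac12$, $\ell=0,1,2,\ldots$ Let $z_1,\ldots,z_n$ be the vortex
positions. For a subset $S$ of the vortices and a polynomial $f$, let
$\deg_S f$ be the degree in $t$ of $f$ after the shift $z_i\to z_i+t$,
$i\in S$. Our results are the following.

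\medskip
\noindent
(i) {\em The short one-particle multiplets of mass $2\pi n\tilde\xi$ are
described by the space of symmetric, translation-invariant polynomials
$f(z_1,\ldots,z_n)$ with}
\beq
\deg_S f\ \leq\ \ell\,|S|\,(n-|S|)-2\qquad\mbox{\em whenever}\quad 0<|S|<n\,.
\label{main}
\eeq
{\em A homogeneous polynomial of degree $d$ gives a doublet with spins $j$ and
$j+\frac12$, up to an overall sign, where}
\beq
j=\tfrac12\,\ell n^2-d\,.
\label{spin}
\eeq
{\em In particular, for $n\geq2$ the BPS bound is attained if and only if
$\ell(n-1)\geq2$.}

\medskip
\noindent
(ii) {\em The number $b_{n,j}$ of these multiplets is determined by the DT
invariants $\Omega_{n,j}$, defined in Eq.~(\ref{DT}), through}
\beq
1-\sum_{n,j}(-1)^{2j}\,b_{n,j}\,x^n t^{j+1}
=\prod_{n,j}\left(1-x^n t^{j+1}\right)^{(-1)^{2j}\Omega_{n,j}} .
\label{refined}
\eeq
{\em The total number $b_n=\sum_j b_{n,j}$ is given by}
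\begin{align}
\sum_{n\geq1} b_n x^n&=1-\exp\Big(-\sum_{n\geq1}\alpha_n x^n\Big),\nonumber\\
\alpha_n&=\frac1{n^2}\sum_{r|n}(-1)^{\ell(n-r)}\,\varphi(n/r)
\binom{(\ell+1)r-1}{r-1},
\label{total}
\end{align}
{\em where $\varphi$ is Euler's function.}

\medskip
These statements concern the collective-coordinate quantum mechanics, which is
the leading term of the expansion in $e/\tilde\xi^{1/2}$ at fixed $n$ and
$\ell$. The reduction to this quantum mechanics is the usual semiclassical one.
Within it we make no approximation, and in particular we do not assume that the
vortices are far apart. Higher orders are discussed in Sect.~\ref{higher}.

The method is a many-body version of the Aharonov--Casher argument \cite{AC}.
The moduli space metric is not known explicitly, but uniform two-sided bounds
turn out to be enough. The polynomial spaces that emerge are familiar in
combinatorics. Without the symmetry requirement, (\ref{main}) defines an {\em
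internal} zonotopal space \cite{HR,AP}. Replacing $-2$ by $-1$ gives the {\em
central} one, whose symmetric part was shown by Reineke, Rhoades and Tewari
\cite{RRT} to compute the DT invariants. For related algebraic and geometric
results see \cite{CP,JN,LRV}.

Section~\ref{model} introduces the model and its moduli space.
Section~\ref{quantum} derives the effective Hamiltonian and proves (i), and
Sect.~\ref{count} proves (ii). The bounds on the moduli space are established
in the Appendix.

\section{The model and its classical vortices}
\label{model}

We take four-dimensional ${\cal N}=1$ SQED with $\ell+1$ flavors and reduce it
to three dimensions. One superfield $\Phi$ of charge $+1$ is kept light. The
others, $\ell$ of charge $+1$ and $\ell+1$ of charge $-1$, serve as regulators.
They receive real masses such that all their fermions have the same mass term
$-\tilde m\bar\psi\psi$. The case $\ell=0$ is the model of \cite{OS}.

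We send $\tilde m\to\infty$ at fixed $\tilde\xi>0$. Every regulator then
contributes half a unit to the CS level, with the same sign. The result is the
self-dual Maxwell--CS--Higgs theory \cite{LLM}, whose action contains
\beq
\frac{k}{4\pi}\int A\wedge dA\,,\qquad k=\ell+\tfrac12\,.
\label{CS}
\eeq
With one light multiplet gauge invariance requires $k\in\mathbb{Z}+\frac12$, and
time reversal changes the sign of $k$. Thus all levels are covered. We work in
the Higgs vacuum $|\phi|^2=\tilde\xi$ and set the photon mass
$e(2\tilde\xi)^{1/2}$ equal to one. Weak coupling means $\tilde\xi\gg1$ in these
units. The rest of the action is of order $\tilde\xi$, so the CS term is a
perturbation of the $k=0$ vortices.

These vortices are labeled by monic polynomials \cite{JT},
\beq
P(z)=\prod_{i=1}^n(z-z_i)=z^n+a_1z^{n-1}+\cdots+a_n\,.
\eeq
The $a_r$ are global coordinates on the moduli space $\cM_n=\CC^n$. We orient
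the plane so that the flux is positive and write
\beq
\phi=\tilde\xi^{1/2}P\,e^{-w/2}\,,\qquad A=\frac i2\,(\dbar-\partial)\,w\,.
\label{sol}
\eeq
The Bogomol'nyi equations become
\beq
\nabla^2w=1-|P|^2e^{-w}\,.
\label{Taubes}
\eeq
The solution $w$ is smooth and satisfies $w\geq\log|P|^2$. The difference
$w-\log|P|^2$ and its derivatives decay exponentially at large $|z|$.

For slowly moving vortices we let $\partial$ and $\dbar$ in (\ref{sol}) act on
the moduli as well. This defines a connection ${\bf A}$ on $\CC\times\cM_n$ with
curvature ${\bf F}=i\partial\dbar w$. Along a path $a(t)$ it supplies a time
component $A_0$. With $\chi=\dot a_r\,\partial w/\partial a_r$ we have
\beq
{\cal D}_0\phi=\tilde\xi^{1/2}(\dot P-P\chi)\,e^{-w/2}\,,\qquad
F_{0\bar z}=i\,\partial_{\bar z}\chi\,.
\eeq
Differentiating (\ref{Taubes}) gives
$\nabla^2\chi=-\bar Pe^{-w}(\dot P-P\chi)$. The imaginary part of this equation
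is the Gauss law. The equation also says that $\chi$ minimizes the kinetic
energy, which is therefore $\tilde\xi\,g(\dot P)$ with
\beq
g(\dot P)=g_{r\bar s}\,\dot a_r\dot{\bar a}_s
=\min_\chi\int d^2x\left(e^{-w}|\dot P-P\chi|^2+4\,|\partial_{\bar z}\chi|^2\right).
\label{metric}
\eeq
The minimum is over functions that approach $\dot P/P$ exponentially at
infinity. The metric $g$ is K\"ahler, and the center of mass splits off
isometrically \cite{Sam},
\beq
\cM_n=\CC\times\cM_n^0\,,\qquad \cM_n^0=\{a_1=0\}\,.
\eeq

Next we evaluate (\ref{CS}) on the same configurations. The result is
$k\int{\cal A}$, where ${\cal A}=\frac1{4\pi}\int_{\CC}{\bf A}\wedge{\bf F}$ is a
one-form on $\cM_n$. Since ${\bf F}$ decays exponentially, exterior derivatives
commute with the integration over the plane. Using
${\bf F}\wedge{\bf F}=i\partial\dbar(w{\bf F})$ we get
\beq
d{\cal A}=\frac1{4\pi}\int_{\CC}{\bf F}\wedge{\bf F}=i\partial\dbar\,W\,,\qquad
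W=\frac1{8\pi}\int d^2x\;w\,\nabla^2w\,.
\label{W}
\eeq
This is the first-order perturbation considered in \cite{KL}, in a form that is
manifestly smooth when vortices coincide. Fiber integrals of this kind are also
used in the quantization of vortices on compact surfaces \cite{ER}.

We shall need three facts about $g$ and $W$. Put
\beq
z_{ij}=z_i-z_j\,,\qquad \Delta=\prod_{i<j}z_{ij}\,,\qquad
\Lambda=\prod_{i<j}\left(1+|z_{ij}|^2\right).
\eeq
We write $X\lesssim Y$ if $X/Y$ is bounded uniformly in the moduli, and
$X\asymp Y$ if $Y/X$ is bounded too. The Appendix shows that
\beq
e^{W}\asymp\Lambda\,,\qquad \det g_{r\bar s}\asymp\Lambda^{-1}\,,\qquad
g\ \mbox{is complete}\,.
\label{bounds}
\eeq
Separating the center of mass has a constant Jacobian, so the same statements
hold on $\cM_n^0$.

\section{Quantum corrections and BPS states}
\label{quantum}

We first recall the value of the central charge and write down the Hamiltonian
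that measures the energy above it. We then find the normalizable zero modes of
this Hamiltonian and their spins.

\subsection{Central charge}

The calculation of \cite{OS} applies to each regulator separately. The central
charge is $2\pi n\xi+\tilde m q$, where $q$ is the Noether charge of the
regulator sector. A regulator of gauge charge $\pm1$ contributes $\pm n/2$ to
$q$, and its tadpole shifts $\xi$ by $\pm\tilde m/4\pi$. The gauge charges of
the regulators add up to $-1$. Hence $q=-n/2$, and Eq.~(\ref{Z}) holds for
every $\ell$.

\subsection{Effective Hamiltonian}
\label{ham}

The states of interest have momenta of order one, and so velocities of order
$1/\tilde\xi$. Through order $1/\tilde\xi$ the bosonic Lagrangian is
\beq
L=-Z+\tilde\xi\,g(\dot P)+k\,{\cal A}(\dot a)\,.
\label{Leff}
\eeq
No other term arises at this order. A classical potential of order
$k^2/\tilde\xi$ is excluded by the Bogomol'nyi bound at level $k$
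\cite{LLM,KL}. The one-loop energies of the light nonzero modes cancel at every
point of $\cM_n$, because their pairing \cite{OS} uses only the Bogomol'nyi
equations. These modes also produce no term linear in the velocities. Indeed,
at $k=0$ the light sector has a time-reversal symmetry that fixes each static
vortex, and the anomaly of this symmetry is already included in (\ref{CS}).
Loop corrections to $g$, and terms with more time derivatives, are suppressed
by further powers of $1/\tilde\xi$.

Each $a_r$ has one complex fermionic partner, and there are no other fermion
zero modes \cite{RvNW,OS}. We order the fermions symmetrically, as time
reversal at $k=0$ requires. Quantization of the supersymmetric completion of
(\ref{Leff}) then gives spinors on $\cM_n$ coupled to $k{\cal A}$, and $H-Z$ is
the square of the Dirac operator \cite{AG}.

On a K\"ahler manifold these spinors are $(0,p)$-forms with values in
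$K^{1/2}\otimes{\cal L}$. Here $K$ is the canonical bundle and, by (\ref{W}),
${\cal L}$ is the trivial holomorphic line bundle with metric $e^{-kW}$. The
unbroken supercharges are $\dbar$ and $\dbar^\dagger$, and
\beq
H-Z\ \propto\ \tilde\xi^{-1}\left(\dbar\dbar^\dagger+\dbar^\dagger\dbar\right).
\label{H}
\eeq
The center of mass provides the momentum and the two states of a short
multiplet. The BPS multiplets therefore correspond to the square-integrable
harmonic forms on $\cM_n^0$.

\subsection{Normalizable zero modes}

Let $n\geq2$. A $(0,p)$-form with values in $K^{1/2}\otimes{\cal L}$ is the same
as an $(n-1,p)$-form with values in ${\cal E}=K^{-1/2}\otimes{\cal L}$. By
(\ref{bounds}), the metric of ${\cal E}$ in the coordinate frame is
\beq
(\det g)^{1/2}\,e^{-kW}\asymp\Lambda^{-(\ell+1)}\,.
\label{weight}
\eeq
Since $g$ is complete, the square-integrable zero modes of (\ref{H}) form the
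space
\beq
\ker\dbar\,\big/\,\overline{{\rm im}\,\dbar}\,,
\label{coh}
\eeq
where $\dbar$ acts on square-integrable forms. This space depends on the norm
only through its topology. We may thus replace the metric (\ref{weight}) by any
smooth metric that differs from it by a factor bounded above and below.

\subsubsection{Forms of positive degree}

Let $\sigma_r$ be the elementary symmetric functions of the numbers $z_{ij}^2$,
$i<j$. They are polynomials in $a_2,\ldots,a_n$, so the function
\beq
\Psi=\frac12\log\Big(1+\sum_{r\geq1}|\sigma_r|^2\Big)
\eeq
is smooth on $\cM_n^0$. For monic polynomials of fixed degree, the norm of the
coefficient vector is comparable to $\prod\max(1,|\zeta|)$, the product running
over the roots $\zeta$ (Mahler's inequalities). Applied to
$\prod_{i<j}(\zeta-z_{ij}^2)$ this gives $e^\Psi\asymp\Lambda$. We may therefore
equip ${\cal E}$ with the metric $e^{-(\ell+1)\Psi}$.

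Its curvature $(\ell+1)\,i\partial\dbar\Psi$ is a positive multiple of the
pullback of the Fubini--Study form by the map $a\mapsto\sigma$. It is thus
nonnegative everywhere. The map has finite fibers, because the $z_{ij}^2$ fix
the relative positions up to finitely many choices. So it is an immersion on a
dense open set, and there the curvature is strictly positive.

We now use the Bochner--Kodaira--Nakano inequality \cite{Dem}. On a complete
K\"ahler manifold of dimension $n-1$, an ${\cal E}$-valued $(n-1,p)$-form $\eta$
in the domain of $\dbar$ and $\dbar^\dagger$ obeys
\beq
\|\dbar\eta\|^2+\|\dbar^\dagger\eta\|^2\ \geq\
\int(\lambda_1+\cdots+\lambda_p)\,|\eta|^2\,,
\eeq
where $0\leq\lambda_1\leq\lambda_2\leq\cdots$ are the eigenvalues of the
curvature. For $p\geq1$ a harmonic form must then vanish on a dense set, and
hence everywhere. All zero modes have $p=0$.

\subsubsection{Forms of degree zero}
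\label{degzero}

A zero mode with $p=0$ is a holomorphic function $f$ on $\cM_n^0$, that is, an
entire, symmetric, translation-invariant function of the $z_i$. The Jacobian
from the $z_i$ to the $a_r$ is proportional to $\Delta$. Hence
\beq
\|f\|^2=\int d^{2n-2}a\;|f|^2(\det g)^{1/2}e^{-kW}
\ \asymp\ \int_{\sum z_i=0}d^{2n-2}z\;\frac{|F|^2}{\Lambda^{\ell+1}}\,,
\label{norm}
\eeq
where $F=f\Delta$. Since $\deg_S\Delta=|S|(n-|S|)$, condition (\ref{main}) is
equivalent to
\beq
\deg_SF\leq(\ell+1)\,|S|\,(n-|S|)-2\,.
\label{mainF}
\eeq

Suppose first that (\ref{norm}) is finite. The function $\Lambda$ varies by a
bounded factor on unit balls, so the mean value inequality gives
$|F|^2\lesssim\Lambda^{\ell+1}$. Thus $F$, and with it $f$, is a polynomial. By
Fubini's theorem the integral converges on almost every line $z_i\to z_i+t$,
$i\in S$. On such a line $\Lambda$ grows as $|t|^{2|S|(n-|S|)}$, and
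(\ref{mainF}) follows.

For the converse we must control the regions where the vortices separate into
more than two groups. It helps to allow an arbitrary multigraph $G$ without
loops, with one variable for each vertex. We orient each edge $\epsilon$ and
denote by $z_\epsilon$ the variable at its head minus the variable at its tail.
Let $c(S)$ be the number of edges between a set $S$ of vertices and its
complement. For $r=1,2$ let $\cP_r(G)$ be the space of translation-invariant
polynomials with
\beq
\deg_SF\leq c(S)-r\qquad\mbox{for all nonempty proper }S\,.
\eeq
These are the central and internal spaces of \cite{HR,AP}. They are graded by
degree. They equal $\CC$ if $G$ is a single vertex, and vanish if $G$ is
disconnected. Let $\ell K_n$ be the graph on $n$ vertices with $\ell$ edges
between each pair. Then (\ref{mainF}) says that $F\in\cP_2((\ell+1)K_n)$.

Denote by $G\setminus\epsilon$ the graph with $\epsilon$ deleted, and by
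$G/\epsilon$ the graph with $\epsilon$ contracted and any loops removed. The
definition gives the standard exact sequence
\beq
0\longrightarrow\cP_r(G\setminus\epsilon)
\xrightarrow{\ \times z_\epsilon\ }\cP_r(G)
\xrightarrow{\ z_\epsilon=0\ }\cP_r(G/\epsilon)\,.
\label{delcon}
\eeq
If $G$ has $v\geq2$ vertices and $E$ edges, it follows that
\beq
\deg F\leq E-v\qquad\mbox{for}\quad F\in\cP_2(G)\,.
\label{top}
\eeq
For $v=2$ this is the definition. For $v\geq3$ take $F$ homogeneous and use
induction on $E$. If $F$ has a nonzero image in $\cP_2(G/\epsilon)$, its degree
is at most $(E-1)-(v-1)$. Otherwise it comes from $\cP_2(G\setminus\epsilon)$,
and its degree is at most $1+(E-1)-v$.

Convergence of (\ref{norm}) now follows by power counting, as for Feynman
integrals \cite{Wei}. Join the points $z_i$ by a spanning tree of minimal
length, with edge vectors $|y_1|\leq\cdots\leq|y_{n-1}|$. This divides the
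integration domain into finitely many sectors, and in each we use the $y_s$ as
coordinates. If $y_s$ is the edge of highest index on the path from $i$ to $j$,
minimality gives $|y_s|\leq|z_{ij}|\leq n|y_s|$. Let $\nu_s$ be the number of
such pairs. Then
$$
\Lambda\asymp\prod_s\left(1+|y_s|^2\right)^{\nu_s}.
$$

Fix $y_1,\ldots,y_{r-1}$. The other variables translate $n-r+1$ rigid groups of
vortices. As a function of these translations, $F$ belongs to $\cP_2$ of a
graph with $n-r+1$ vertices and $(\ell+1)\sum_{s\geq r}\nu_s$ edges. By
(\ref{top}), every monomial $\prod_s y_s^{d_s}$ of $F$ satisfies
\beq
\gamma_r\equiv\sum_{s=r}^{n-1}\left[\,d_s+1-(\ell+1)\nu_s\right]\leq-1\,,
\qquad r=1,\ldots,n-1\,.
\label{gamma}
\eeq
Divide the sector into cells $2^{t_s}\leq1+|y_s|<2^{t_s+1}$, with integers
$0=t_0\leq t_1\leq\cdots\leq t_{n-1}$. The squared norm of the monomial in the
sector is at most a constant times
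\beq
\sum_{\{t_s\}}4^{\,\sum_r\gamma_r(t_r-t_{r-1})}\ \leq\
\sum_{t\geq0}(t+1)^{n-2}\,4^{-t}\ <\ \infty\,.
\label{dyadic}
\eeq

Thus (\ref{main}) is necessary and sufficient. For $|S|=1$ it requires
$\ell(n-1)\geq2$, and when this holds $f=1$ is a solution.

\subsection{Spin}

Choose the sense of rotation so that $a_r$ has spin $r$. The bosonic angular
momentum is the Noether charge of (\ref{Leff}) plus a constant $J_0$, the spin
of $n$ coincident vortices at rest. This constant has magnitude $kn^2/2$, and
widely separated vortices at rest have total spin $J_0/n$ \cite{KL}. By
(\ref{bounds}), the term $k{\cal A}$ raises the static angular momentum by
$kn(n-1)/2$ as the vortices separate. The sign is therefore $J_0=-kn^2/2$. On a
homogeneous wave function $f$ the Noether charge equals the degree $d$.

The fermion $d\bar a_r$ is obtained from $\bar a_r$ by a supercharge, and has
spin $-r+\frac12$. The sign of the $\frac12$ is fixed by $r=1$, where the
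fermion is a broken supercharge. With symmetric ordering the state with $p=0$
then carries spin $\frac12\sum_{r=1}^n(r-\frac12)=n^2/4$. Altogether
\beq
J=d-\frac{kn^2}{2}+\frac{n^2}{4}=d-\frac{\ell n^2}{2}=-j\,.
\label{J}
\eeq
Acting with $d\bar a_1$ gives the other member of the doublet, with
$J=-j-\frac12$. This completes the derivation of (i).

There are two immediate checks. For $n=1$ the spins are $-\ell/2$ and
$-(\ell+1)/2$, as found in \cite{IS,Int}. For $\ell=0$ the theory is believed
to be dual to a free chiral multiplet, whose quantum is the elementary vortex
\cite{DGG,IS}. The duality then forbids bound states at every $n\geq2$, and
this is what (\ref{main}) gives.

\subsection{Higher orders}
\label{higher}

The central charge (\ref{Z}) is exact in perturbation theory, since $q$ is
quantized \cite{OS}. The spectrum has a stability property of its own. By
(\ref{coh}), it is unchanged by any correction that keeps the supercharge
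$\dbar$ and changes the norm by a factor bounded above and below. The
correction need not be small.

For example, the magnetic field of \cite{CT} is $k$ times the Ricci form. This
amounts to replacing $e^{-kW}$ by $(\det g)^k$. By (\ref{bounds}) the two
weights are comparable, so they give the same BPS spectrum.

Moreover, the zero modes at a given $n$ all have the same fermion number, so
they cannot pair with each other into long multiplets. The Higgs vacuum is
gapped and $k$ is quantized, and we expect higher loops to change the norm only
by a bounded factor. We have not proved this, and we claim (i) and (ii) only at
the order of Sect.~\ref{ham}.

\section{Calculation of the multiplicities}
\label{count}

By (i), $b_{n,j}$ is the dimension of $\cP_2(\ell K_n)^{S_n}$ in degree
$\ell n^2/2-j$. If we ignored normalizability and summed $(-1)^{2J}y^J$ over all
polynomials in $a_1,\ldots,a_n$, we would obtain from (\ref{J}) the vortex
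partition function \cite{DGH,EKL},
\beq
\sum_{n\geq0}\frac{(-1)^{\ell n}\,y^{-\ell n^2/2}\,x^n}{(1-y)\cdots(1-y^n)}
=\prod_{n,j}\,\prod_{r\geq0}
\left(1-x^ny^{r-j}\right)^{-(-1)^{2j}\Omega_{n,j}} .
\label{DT}
\eeq
The right-hand side defines the DT invariants $\Omega_{n,j}$ of the quiver with
one node and $\ell+1$ loops. For $\ell=0$ the only nonzero invariant is
$\Omega_{1,0}=1$, and (ii) is immediate.

For $\ell\geq1$ we use two published results. First, $\Omega_{n,j}$ is the
dimension of $\cP_1(\ell K_n)^{S_n}$ in degree $\ell n^2/2-j$ \cite{Efi,RRT}.
Second \cite{Rei},
\beq
\Omega_n\equiv\sum_j\Omega_{n,j}=\frac1{n^2}\sum_{r|n}(-1)^{\ell(n-r)}\mu(n/r)
\binom{(\ell+1)r-1}{r-1},
\label{Reineke}
\eeq
with $\mu$ the M\"obius function. It remains to relate $\cP_2$ to $\cP_1$ in a
way that respects permutations and degrees. We do this with an exact sequence.

\subsection{Residues at infinity}

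For a set $X$ of edges put $z_X=\prod_{\epsilon\in X}z_\epsilon$. The space
$\cP_1(G)$ is spanned by the products $z_Y$ for which $G\setminus Y$ is
connected, and for $r=1$ the last map in (\ref{delcon}) is onto \cite{HR,AP}.
Both facts follow by induction on the number of edges. These products lie in
$\cP_1(G)$, those of $G/\epsilon$ lift to $G$, and those of
$G\setminus\epsilon$ span the kernel.

For a partition $\pi$ of the vertices into blocks $B_1,\ldots,B_\beta$, let
$C_\pi$ be the span of the functions $1/z_X$, where $X$ runs over the edge sets
whose connected components are the blocks. Multiplication by all the edges
inside the blocks identifies $C_\pi$ with $\bigotimes_i\cP_1(G[B_i])$, where
$G[B]$ is the graph induced on $B$.

If a block is split as $S\sqcup T$, define for $\omega\in C_\pi$
\beq
R_{S,T}\,\omega=\lim_{t\to\infty}\,t\,\omega\big|_{z_i\to z_i+t,\ i\in S}
=-R_{T,S}\,\omega\,.
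\eeq
On $1/z_X$ this vanishes unless exactly one edge $\epsilon\in X$ joins $S$ to
$T$. In that case it gives $\pm1/z_{X\setminus\epsilon}$, with the plus sign if
the head of $\epsilon$ is in $S$.

Now treat the blocks as anticommuting symbols, and set
\beq
C^\beta(G)=\bigoplus_{\pi=\{B_1,\ldots,B_\beta\}}
C_\pi\otimes B_1\wedge\cdots\wedge B_\beta\,.
\eeq
Define $\delta:C^\beta\to C^{\beta+1}$ by
\begin{multline}
\delta\,(\omega\otimes B_1\wedge\cdots\wedge B_\beta)\\
=\sum_i(-1)^{i-1}\sum_{B_i=S\sqcup T}R_{S,T}\,\omega\otimes
B_1\wedge\cdots\wedge S\wedge T\wedge\cdots\wedge B_\beta\,,
\end{multline}
where the inner sum is over unordered splittings into nonempty parts.

We have $\delta^2=0$. Indeed, $\delta^2$ removes two bridges of $X$ in both
orders. If they lie in different blocks, the two terms cancel because of the
factor $(-1)^{i-1}$. If they cut one block into a chain $S,T,U$, the two orders
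give $S\wedge T\wedge U$ with opposite signs.

We claim that for connected $G$ with $v$ vertices the sequence
\beq
0\to\cP_2(G)\to C^1(G)\xrightarrow{\ \delta\ }C^2(G)\xrightarrow{\ \delta\ }
\cdots\xrightarrow{\ \delta\ }C^v(G)\to0
\label{exact}
\eeq
is exact.\footnote{If the symmetries of $G$ are forgotten, the Euler
characteristic of (\ref{exact}) is a convolution identity for the Tutte
polynomial, of the kind found in \cite{KRS}. We need the sequence itself in
order to project onto identical particles.} At $C^1(G)\cong\cP_1(G)$ this is
the definition of $\cP_2$, since $R_{S,T}$ extracts the coefficient of
$t^{c(S)-1}$ in the numerator. For $\beta\geq2$ we use induction on the number
of edges.

Suppose that some edge $\epsilon$ is not a bridge of $G$. There is a short
exact sequence of complexes
\beq
0\to C^\bullet(G\setminus\epsilon)\to C^\bullet(G)\to C^\bullet(G/\epsilon)\to0\,.
\eeq
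The first map is the inclusion of rational functions. If $\epsilon$ joins two
blocks of $\pi$, this inclusion is an equality on $C_\pi$, and the second map is
zero. If $\epsilon$ lies inside a block, the second map multiplies by all edges
with the same endpoints as $\epsilon$ and then sets $z_\epsilon=0$. Exactness in
this case is (\ref{delcon}) for that block. Both maps commute with $\delta$, as
one sees on the functions $1/z_X$. The graphs $G\setminus\epsilon$ and
$G/\epsilon$ are connected and have fewer edges, so their complexes have no
cohomology for $\beta\geq2$. The long exact sequence gives the same for $G$.

If every edge is a bridge, $G$ is a tree. A single vertex needs no proof.
Otherwise the complex has one basis element for each edge set $X$. Fix an edge
$\epsilon$. The part of $\delta$ that removes $\epsilon$ maps the basis elements
with $\epsilon\in X$ bijectively, up to sign, onto those with $\epsilon\notin X$.
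The complex is then the cone of an isomorphism and has no cohomology. This
proves (\ref{exact}).

\subsection{Projection onto identical vortices}

Take $G=\ell K_n$. The group $S_n$ permutes the variables and the blocks, and
commutes with $\delta$. A symmetric polynomial $f$ corresponds to
$\omega=f/\Delta^\ell$, which transforms as ${\rm sgn}^\ell$. We therefore keep
the ${\rm sgn}^\ell$ component of (\ref{exact}).

Within a block of size $s$ this selects $V_s=\cP_1(\ell K_s)^{S_s}$. Exchanging
two blocks of size $s$ is a permutation of sign $(-1)^s$, and it also reverses
the sign of $B_1\wedge\cdots\wedge B_\beta$. So the tensor in $V_s\otimes V_s$
must be antisymmetric for even $\ell s$ and symmetric for odd $\ell s$. Give
$V_s$ the parity $\ell s\equiv2j \pmod 2$, and put $V=\bigoplus_sV_s$. The
projected $C^\beta$, summed over $n$, is then the graded exterior power
$\bigwedge^\beta V$.

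Assign to a vector of $V_s$ with label $j$ the weight $x^st^{j+1}$. For a
homogeneous $\omega\in C^\beta$ the total power of $t$ is
\beq
\sum_{i=1}^{\beta}(j_i+1)=\frac{\ell n}{2}-\deg\omega+\beta\,.
\eeq
It is preserved by $\delta$, which raises both $\deg\omega$ and $\beta$ by one.
Taking the alternating sum of the supertraces of the weight in (\ref{exact})
gives
\beq
1-\sum_{n,j}(-1)^{2j}\,b_{n,j}\,x^nt^{j+1}
=\sum_{\beta\geq0}(-1)^\beta\,{\rm str}\,{\textstyle\bigwedge^\beta}V\,.
\eeq
On the right, each even basis vector of $V$ contributes a factor
$1-x^st^{j+1}$, and each odd one contributes the inverse factor. This is
Eq.~(\ref{refined}).

To obtain (\ref{total}), set $t=1$, replace $x$ by $(-1)^\ell x$ and take the
logarithm. This gives $n\alpha_n=\sum_{s|n}(-1)^{\ell(n-s)}s\,\Omega_s$. Now
insert (\ref{Reineke}) and use $\sum_{s|m}\mu(s)/s=\varphi(m)/m$. This completes
the proof of (ii).

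\subsection{Examples and large winding numbers}

The first values are listed in Table~\ref{tab}, and several of them can be read
off directly from (\ref{main}). For $n=2$ the solutions are $z_{12}^{2r}$ with
$2r\leq\ell-2$, so $b_2=\lfloor\ell/2\rfloor$. For $\ell=1$ there is no
two-vortex state, while for $n=3$ there is exactly one multiplet, $f=1$, with
spins $9/2$ and $5$. For $\ell=1$ and $n=5$ the three solutions are $1$,
$\sum z_{ij}^2$, and the sum of $z_{ij}^2z_{i'j'}^2$ over disjoint pairs.

\begin{table}[ht]
\centering
\small
\begin{tabular}{c|ccccccc}
$k$ & $n=1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$\\ \hline
$1/2$ & 1 (1) & 0 (0) & 0 (0) & 0 (0) & 0 (0) & 0 (0) & 0 (0)\\
$3/2$ & 1 (1) & 0 (1) & 1 (1) & 1 (2) & 3 (5) & 7 (13) & 21 (35)\\
$5/2$ & 1 (1) & 1 (1) & 2 (3) & 7 (10) & 27 (40) & 121 (171) & 563 (791)\\
$7/2$ & 1 (1) & 1 (2) & 5 (6) & 22 (28) & 121 (155) & 738 (936) & 4831 (6041)
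\end{tabular}
\caption{\small The number $b_n$ of normalizable BPS multiplets. The DT
invariant $\Omega_n$ is in parentheses.}
\label{tab}
\end{table}

The difference $\Omega_n-b_n$ has a simple meaning. The spanning set of $\cP_1$
shows that its elements obey (\ref{top}) with $E-v+1$ in place of $E-v$. Then
(\ref{gamma}) becomes $\gamma_r\leq0$. By (\ref{dyadic}), the squared norm in a
box of size $R$ grows at most as $(\log R)^{n-1}$. The extra states counted by
$\Omega_n$ are thus zero-energy resonances, which fail to be normalizable only
logarithmically.

The totals can be checked independently. The space $\cP_2(G)$ is dual to the
associated graded of the ring of functions on the interior lattice points of
the zonotope of $G$ \cite{HR,RRT}. So $b_n$ also counts the integer sequences
$s_1\leq\cdots\leq s_n$ with $s_1+\cdots+s_r>\ell r(r-1)/2$ for $0<r<n$, and
with equality at $r=n$. For $\ell=1$ these are the score sequences of strong
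tournaments, and (\ref{total}) agrees with their known enumeration \cite{CDFS}.

Finally, let $\ell\geq1$ and $\lambda=(\ell+1)^{\ell+1}/\ell^\ell$. At large $n$
the term $r=n$ dominates both (\ref{total}) and (\ref{Reineke}), so that
\beq
\alpha_n\sim\Omega_n\sim\frac{\lambda^n}{\sqrt{2\pi\ell(\ell+1)}\;n^{5/2}}\,.
\eeq
Put $\alpha=\sum_n\alpha_n\lambda^{-n}$. For a positive sequence with this
behavior and an entire function $h$, the coefficients of $h(\sum\alpha_nx^n)$
are asymptotic to $h'(\alpha)\,\alpha_n$ \cite{CNW}. As in the tournament case
\cite{Kol}, we conclude that
\beq
\lim_{n\to\infty}\,b_n/\Omega_n=e^{-\alpha}\,,\qquad 0<e^{-\alpha}<1\,.
\eeq
Bound states and resonances each make up a finite fraction of the DT invariant.

\section{Conclusion}
\label{concl}

We have extended the analysis of quantum BPS saturation from the elementary
vortex to every winding number and every allowed CS level. At leading order in
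weak coupling the one-particle states of mass $2\pi n\tilde\xi$ are the
polynomials (\ref{main}). Their spins are given by (\ref{spin}) and their
multiplicities by (\ref{refined}). In the model of \cite{OS} the elementary
vortex is the only such particle. From level $3/2$ on there are infinitely
many.

Compared with \cite{KL,CT}, the new step is uniform control of the whole
$n$-vortex moduli space, which makes the zero-energy problem exactly solvable.
Compared with the counting based on the vortex partition function, it is the
separation of bound states from threshold resonances. The spectrum is stable
under bounded changes of the norm. A proof that all higher-loop corrections are
of this type remains to be given.

\section*{Appendix}

\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{subsection}{0}

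Here we prove (\ref{bounds}). All implicit constants depend on $n$ only.

\subsection{The vortex profile}

Put $c=4n$ and
$$
w_0=\sum_i\log\left(c+|z-z_i|^2\right),\qquad \rho_i=\frac{c}{c+|z-z_i|^2}\,.
$$
Then
\beq
\nabla^2w_0=\frac1n\sum_i\rho_i^2\leq\max_i\rho_i\leq1-\prod_i(1-\rho_i)
=1-|P|^2e^{-w_0}\,.
\eeq
Comparison with (\ref{Taubes}) shows that $w-w_0$ is subharmonic wherever it is
positive. It vanishes at infinity, so $w\leq w_0$.

In the other direction, $\nabla^2w\leq1$ implies that $w(z)$ is at least its
average over the unit circle around $z$, minus $\frac14$. Since
$w\geq\log|P|^2$, this gives
$w(z)\geq\sum_i\log\max(1,|z-z_i|^2)-\frac14$. Hence $w-w_0$ is uniformly
bounded, and
\beq
|P|^2e^{-w}\asymp\prod_i\frac{|z-z_i|^2}{1+|z-z_i|^2}\,.
\label{profile}
\eeq

\subsection{The Chern--Simons potential}

At infinity $w-w_0=O(|z|^{-2})$ and its gradient is $O(|z|^{-3})$. Integration
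by parts gives
\beq
8\pi W=\int d^2x\;w_0\nabla^2w_0
+\int d^2x\;(w-w_0)\left(\nabla^2w+\nabla^2w_0\right).
\eeq
Both Laplacians are nonnegative and have integral $4\pi n$, so the second term
is bounded. In the first term we use
$$
\left|\log\left(c+|z-z_i|^2\right)-\log\left(c+|z_{ij}|^2\right)\right|
\leq\log\left(2+2|z-z_j|^2\right).
$$
The density $\rho_j^2/n$ has integral $4\pi$ and a finite logarithmic moment.
The first term is therefore $4\pi\sum_{i,j}\log(c+|z_{ij}|^2)+O(1)$, and
$W=\log\Lambda+O(1)$.

\subsection{The metric}

Link two vortices if $|z_{ij}|\leq4$, and call the connected components
clusters. A cluster $C$ has diameter at most $4n$. Let $U_C$ be the set of
points at distance less than $2$ from $C$. These sets are disjoint. Let
$\theta_C$ equal $1$ within distance $1$ of $C$, vanish outside $U_C$, and be
linear in the distance in between. Put $P_C=\prod_{i\in C}(z-z_i)$ and expand in
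partial fractions,
\beq
\frac{\dot P}{P}=\sum_C\frac{u_C}{P_C}\,,\qquad \deg u_C<|C|\,.
\eeq
Choose a vortex position $z_C$ in each cluster. Let $\|u_C\|$ be the Euclidean
norm of the coefficients of $u_C$ in powers of $z-z_C$. We show that
\beq
g(\dot P)\asymp\sum_C\|u_C\|^2\,.
\label{cluster}
\eeq

For the upper bound, insert $\chi=\sum_C(1-\theta_C)\,u_C/P_C$ in
(\ref{metric}). The integrand then vanishes outside the sets $U_C$. On $U_C$ we
have $|P|^2e^{-w}\lesssim|P_C|^2$ by (\ref{profile}), and $|P_C|\geq1$ wherever
$\nabla\theta_C\neq0$. So the integral over $U_C$ is $\lesssim\|u_C\|^2$.

For the lower bound, let $\chi$ be the minimizer and let $g_C$ be the
contribution of $U_C$ to (\ref{metric}). For any polynomial $h$,
\beq
\pi\sum_{U_C}\Res\frac{h\,u_C}{P_C}
=-\int d^2x\;h\,\Big(\frac{\dot P}{P}-\chi\Big)\,\partial_{\bar z}\theta_C
+\int d^2x\;h\,\theta_C\,\partial_{\bar z}\chi\,,
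\eeq
where the sum is over the poles in $U_C$. Where $\nabla\theta_C\neq0$ all
vortices are at distance at least $1$, so that $|P|^2e^{-w}\asymp1$. The
Cauchy--Schwarz inequality gives
\beq
\Big|\sum_{U_C}\Res\frac{h\,u_C}{P_C}\Big|\ \lesssim\ g_C^{1/2}\,\sup_{U_C}|h|\,.
\label{res}
\eeq
Take $h=(z-z_C)^r$ with $0\leq r<|C|$. The sum of the residues of
$(z-z_C)^{r+s}/P_C$ vanishes for $r+s<|C|-1$, equals $1$ for $r+s=|C|-1$, and
is bounded for the remaining $r,s<|C|$. This matrix therefore has a bounded
inverse. Hence $\|u_C\|^2\lesssim g_C$, which proves (\ref{cluster}).

The linear map $(u_C)\mapsto\dot P$ has determinant $\pm\prod'z_{ij}$, where the
product is over pairs in different clusters. For distinct roots this follows
from $\dot P(z_i)=u_C(z_i)\prod_{j\notin C}z_{ij}$, $i\in C$, and the
Vandermonde determinant. The general case follows by continuity. Thus
\beq
\det g_{r\bar s}\asymp{\prod}'\,|z_{ij}|^{-2}\asymp\Lambda^{-1}\,.
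\eeq

It remains to prove completeness. The power sums $\tau_r=\sum_iz_i^r$ obey
$\dot\tau_r=-\sum\Res\,(rz^{r-1}\dot P/P)$. By homogeneity,
$$
\varrho\equiv\Big(1+\sum_{r=1}^n|\tau_r|^{2\,n!/r}\Big)^{1/(2\,n!)}
\asymp1+\max_i|z_i|\,.
$$
Equation (\ref{res}) gives
$|\dot\tau_r|\lesssim\varrho^{\,r-1}g(\dot P)^{1/2}$, and hence
$|\dot\varrho|\lesssim g(\dot P)^{1/2}$. A path of finite length therefore stays
in a compact set, and $g$ is complete.

\begin{thebibliography}{99}
\small

\bibitem{Vas} D.~V.~Vassilevich, {\em Quantum corrections to the mass of the
supersymmetric vortex}, hep-th/0304267.

\bibitem{RvNW} A.~Rebhan, P.~van Nieuwenhuizen and R.~Wimmer, {\em Nonvanishing
quantum corrections to the mass and central charge of the $N=2$ vortex and BPS
saturation}, hep-th/0307282.

\bibitem{OS} S.~\"Olmez and M.~Shifman, {\em Revisiting critical vortices in
three-dimensional SQED}, arXiv:0808.1859.

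\bibitem{LM} B.-H.~Lee and H.~Min, {\em Quantum aspects of supersymmetric
Maxwell Chern--Simons solitons}, hep-th/9409006.

\bibitem{IS} K.~Intriligator and N.~Seiberg, {\em Aspects of 3d $N=2$
Chern--Simons-matter theories}, arXiv:1305.1633.

\bibitem{Int} K.~Intriligator, {\em Matching 3d $N=2$ vortices and monopole
operators}, arXiv:1406.2638.

\bibitem{Sen} A.~Sen, Phys.\ Lett.\ B {\bf 329} (1994) 217.

\bibitem{KL} Y.~Kim and K.~Lee, {\em First and second order vortex dynamics},
hep-th/0204111.

\bibitem{CT} B.~Collie and D.~Tong, {\em The dynamics of Chern--Simons
vortices}, arXiv:0805.0602.

\bibitem{AS} L.~S.~Alqahtani and J.~M.~Speight, {\em Ricci magnetic geodesic
motion of vortices and lumps}, arXiv:1410.4698.

\bibitem{DGH} T.~Dimofte, S.~Gukov and L.~Hollands, {\em Vortex counting and
Lagrangian 3-manifolds}, arXiv:1006.0977.

\bibitem{EKL} T.~Ekholm, P.~Kucharski and P.~Longhi, {\em Physics and geometry
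of knots-quivers correspondence}, arXiv:1811.03110.

\bibitem{Efi} A.~I.~Efimov, {\em Cohomological Hall algebra of a symmetric
quiver}, Compos.\ Math.\ {\bf 148} (2012) 1133.

\bibitem{Rei} M.~Reineke, {\em Degenerate cohomological Hall algebra and
quantized Donaldson--Thomas invariants for $m$-loop quivers}, arXiv:1102.3978.

\bibitem{BS} D.~Bryan and P.~Su{\l}kowski, {\em Wild wall-crossing and symmetric
quivers in 4d and 3d ${\cal N}=2$ field theories}, arXiv:2506.09972.

\bibitem{AC} Y.~Aharonov and A.~Casher, Phys.\ Rev.\ A {\bf 19} (1979) 2461.

\bibitem{HR} O.~Holtz and A.~Ron, {\em Zonotopal algebra}, arXiv:0708.2632.

\bibitem{AP} F.~Ardila and A.~Postnikov, {\em Combinatorics and geometry of
power ideals}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 362} (2010) 4357; correction in
arXiv:1211.1368.

\bibitem{RRT} M.~Reineke, B.~Rhoades and V.~Tewari, {\em Zonotopal algebras,
orbit harmonics, and Donaldson--Thomas invariants of symmetric quivers},
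arXiv:2207.11861.

\bibitem{CP} C.~Crowley and N.~Proudfoot, {\em The geometry of zonotopal
algebras II: Orlik--Terao algebras and Schubert varieties}, arXiv:2505.05324.

\bibitem{JN} S.~Jindal and A.~Negu\c{t}, {\em BPS Lie algebras, perverse
filtrations and shuffle algebras}, arXiv:2604.00124.

\bibitem{LRV} E.~Letellier and F.~Rodriguez Villegas, {\em Tensor powers of the
Steinberg character of $GL_n(\mathbb{F}_q)$, zonotopal algebras, and quiver
varieties}, arXiv:2611.31602.

\bibitem{LLM} C.~Lee, K.~Lee and H.~Min, Phys.\ Lett.\ B {\bf 252} (1990) 79.

\bibitem{JT} A.~Jaffe and C.~Taubes, {\em Vortices and Monopoles}
(Birkh\"auser, 1980).

\bibitem{Sam} T.~M.~Samols, {\em Vortex scattering}, Commun.\ Math.\ Phys.\
{\bf 145} (1992) 149.

\bibitem{ER} D.~Eriksson and N.~M.~Rom\~ao, {\em K\"ahler quantization of vortex
moduli}, arXiv:1612.08505.

\bibitem{AG} L.~Alvarez-Gaum\'e, Commun.\ Math.\ Phys.\ {\bf 90} (1983) 161.

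\bibitem{Dem} J.-P.~Demailly, {\em Complex Analytic and Differential Geometry},
Chaps.~VII and VIII.

\bibitem{Wei} S.~Weinberg, Phys.\ Rev.\ {\bf 118} (1960) 838.

\bibitem{DGG} T.~Dimofte, D.~Gaiotto and S.~Gukov, {\em Gauge theories labelled
by three-manifolds}, arXiv:1108.4389.

\bibitem{KRS} W.~Kook, V.~Reiner and D.~Stanton, {\em A convolution formula for
the Tutte polynomial}, J.\ Combin.\ Theory B {\bf 76} (1999) 297.

\bibitem{CDFS} A.~Claesson, M.~Dukes, A.~F.~Frankl\'{\i}n and
S.~\"O.~Stef\'ansson, {\em Counting tournament score sequences}, Proc.\ Amer.\
Math.\ Soc.\ {\bf 151} (2023) 3691.

\bibitem{CNW} J.~Chover, P.~Ney and S.~Wainger, {\em Functions of probability
measures}, J.\ Analyse Math.\ {\bf 26} (1973) 255.

\bibitem{Kol} B.~Kolesnik, {\em The asymptotic number of score sequences},
Combinatorica {\bf 43} (2023) 827.

\end{thebibliography}

\end{document}
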